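\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fr}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Divisors and zeros of Alexander polynomials of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cromwell, the Alexander polynomial of a positive knot has no positive real zero. We show that positivity imposes no other restriction on its factors: an integer polynomial $f$ divides the Alexander polynomial of a positive knot if and only if $f(1)=\pm1$ and $f$ has no positive real root. The knot can be chosen to be fibered exactly when, in addition, both extreme coefficients of $f$ are $\pm1$. We also show that the zeros of the Alexander polynomials of positive fibered knots are dense in the complex plane. As an application, we obtain infinitely many prime positive fibered knots that are not $\QQ$-anisotropic, which disproves a conjecture of Boninger.
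\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A knot is \emph{positive} if it has a diagram in which all crossings are positive. Such knots arise from plane curve singularities \cite{Milnor} and as periodic orbits of the Lorenz flow \cite{BW}, and they behave rigidly under concordance \cite{BDL, Bon}.

Seifert \cite{Seifert} showed that every symmetric Laurent polynomial over $\ZZ$ with value $1$ at $t=1$ is the Alexander polynomial $\Delta_K(t)$ of a knot. Positive knots are much more constrained. Cromwell \cite{Cro} proved that their Conway polynomials have nonnegative coefficients, so that $\Delta_K(t)>0$ for all $t>0$. The signature bound of Baader, Dehornoy and Liechti \cite{BDL} forces a fixed positive proportion of the zeros of $\Delta_K$ onto the unit circle.

In the subfamilies that have been studied, the remaining zeros are confined as well. For positive alternating knots, all zeros lie on the unit circle (see \cite{Sto}). For plumbings of positive Hopf bands along a tree, they lie on the unit circle or the negative real axis, by a theorem of A'Campo \cite{AC}. Dehornoy \cite{Deh} placed the zeros for a Lorenz knot in an explicit annulus, and Dunfield and Tiozzo \cite{DT} found a large zero-free region for positive $3$-braids. This raises the question of which zeros, and more generally which factors, occur for positive knots as a whole.

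\medskip

Our main result, proved in the text as Theorem~\ref{thm:divisors}, answers this question.

\begin{maintheorem}\label{thm:A}
Let $f\in\ZZ[t]$ with $f(0)\neq0$. Then $f$ divides the Alexander polynomial of a positive knot if and only if $f(1)=\pm1$ and $f$ has no positive real root. The knot can be chosen to be fibered if and only if, in addition, the leading and constant coefficients of $f$ are $\pm1$.
\end{maintheorem}

In particular, we determine the zeros exactly, for positive knots and also for positive links (Corollary~\ref{cor:zeros}). Unlike the families above, the full class has no open zero-free region, as we show in Theorem~\ref{thm:dense}.

\begin{maintheorem}\label{thm:B}
The zeros of the Alexander polynomials of positive fibered knots are dense in $\CC$.
\end{maintheorem}

We apply Theorem~\ref{thm:A} to concordance. In his work on ribbon concordance, Gordon \cite{Gor} singled out the \emph{$\QQ$-anisotropic} knots (see Definition~\ref{def:aniso}). Two concordant $\QQ$-anisotropic knots have isomorphic rational Alexander modules \cite{Gil}. Boninger \cite{Bon} proved that the Alexander polynomial of a positive knot $K$ has no rational zero, and that $K$ is $\QQ$-anisotropic whenever its signature and genus satisfy $|\sigma(K)|\geq 2g(K)-2$. He conjectured that every positive knot is $\QQ$-anisotropic. Theorem~\ref{thm:isotropic} disproves this conjecture.

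\begin{maintheorem}\label{thm:C}
There are infinitely many prime positive fibered knots that are not $\QQ$-anisotropic.
\end{maintheorem}

Our proofs use Conway's fractions of tangles \cite{Con}. Evaluated at a fixed algebraic number, the fractions of suitable positive tangles form an additive semigroup. We show that it is a group, so that at this number we may subtract positive tangles as well as add them. The closest precedent we know is Salez's proof that every totally real algebraic integer is an eigenvalue of a tree \cite{Salez}, which also rests on finding negatives in a semigroup of fractions. Building dense sets of effective weights from small gadgets is a familiar method for graph polynomials \cite{Sokal, BGGS}. In our setting, tree-like constructions never leave the unit circle and the real axis. The new ingredient is a family of positive tangles, which we call \emph{ladders}, that overcomes this restriction.

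In Section~\ref{sec:background}, we recall what we need about positive links and tangles. Section~\ref{sec:fractions} introduces monic tangles and computes the fractions of ladders. In Section~\ref{sec:group}, we evaluate fractions in a number field and show that the values form a group. We deduce Theorem~\ref{thm:A} in Section~\ref{sec:divisors}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:applications}.

\section{Background on positive links and tangles}\label{sec:background}

In this section, we fix notation and collect the known results that we use. All links are oriented, and diagrams are drawn on the sphere. Throughout, we write
\[
x=t^{1/2},\qquad y=t^{-1/2},\qquad z=x-y,\qquad c=x+y,\qquad w=z^2=t-2+t^{-1},
\]
so that $c^2=w+4$. The Conway polynomial $\nabla_L\in\ZZ[z]$ of a link $L$ satisfies $\Delta_L(t)=\nabla_L(x-y)$, and it equals $z$ for the positive Hopf link. It is multiplicative under connected sum, and it does not change when the orientations of all components are reversed. If $L$ has $\mu$ components, then $\nabla_L\in z^{\mu-1}\ZZ[w]$. Moreover, $\nabla_L(0)=1$ if and only if $L$ is a knot.

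\subsection{Positive links}

\begin{theorem}[\cite{Cro}]\label{thm:cromwell}
The Conway polynomial of a positive link has nonnegative coefficients. A positive knot is fibered if and only if its Conway polynomial is monic.
\end{theorem}

\begin{theorem}[\cite{Ozawa}]\label{thm:ozawa}
The prime summands of a positive knot are positive.
\end{theorem}

A connected diagram is \textbf{special} if each of its Seifert circles bounds a region. The remaining regions are the vertices of an Eulerian digraph. This digraph has one arrow for each crossing, directed from the region between the two incoming ends to the region between the two outgoing ends. Its \textbf{Laplacian} $V$ is the matrix with zero row sums and off-diagonal entries $V_{uv}=-\#\{\text{arrows } u\to v\}$. For a square matrix $M$, we write $M^{(u)}$ for the matrix obtained by deleting the row and column indexed by $u$, and we define $M^{(u,v)}$ similarly.

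\begin{proposition}[{\cite{MS}; see also \cite[Proposition 2.12]{CFHKT}}]\label{prop:laplacian}
Let $L$ be given by a special positive diagram with Laplacian $V$. For any vertex $u$,
\[
\nabla_L(z)=\det\,(xV-yV^{T})^{(u)}.
\]
\end{proposition}

Indeed, $V^{(u)}$ is a Seifert matrix of $L$ up to sign and transposition. The sign in the formula is fixed by Theorem~\ref{thm:cromwell}: for $t>1$, the matrix on the right has positive definite symmetric part, and hence positive determinant.

\subsection{Tangles}

\begin{definition}
A \textbf{tangle} is an oriented tangle diagram in a disk, possibly with closed components, whose strands enter at the northwest and southeast and leave at the northeast and southwest. It is \textbf{positive} if all of its crossings are positive. Its \textbf{numerator closure} joins the two northern ends and the two southern ends, and its \textbf{denominator closure} joins the two western ends and the two eastern ends. We write $N(T)$ and $D(T)$ for the Conway polynomials of these two closures of $T$.
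\end{definition}

Let $0$ and $\infty$ be the crossingless tangles consisting of two horizontal and two vertical arcs, respectively. The \textbf{clasp} $\tau$ is obtained from $0$ by giving its two strands one full twist, with both crossings positive. The pairs $(N,D)$ of $0$, $\infty$ and $\tau$ are $(0,1)$, $(1,0)$ and $(z,1)$.

A \textbf{slot} in a link diagram is a disk whose boundary meets the diagram in four points, alternately entering and leaving. We write $L[T]$ for the result of replacing the contents of the slot by $T$, after reversing all orientations of $T$ if necessary. The following principle goes back to Conway \cite{Con}.

\begin{lemma}\label{lem:linear}
For any slot and any tangle $T$, we have $\nabla_{L[T]}=D(T)\,\nabla_{L[0]}+N(T)\,\nabla_{L[\infty]}$.
\end{lemma}

\begin{proof}
The skein relation reduces $T$ to descending tangles. Each of these is isotopic to $0$ or $\infty$, or has a split closed component and contributes zero. Thus $\nabla_{L[T]}=\alpha\nabla_{L[0]}+\beta\nabla_{L[\infty]}$, where $\alpha,\beta\in\ZZ[z]$ depend only on $T$. Applying this to the two closures gives $\alpha=D(T)$ and $\beta=N(T)$.
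\end{proof}

\begin{definition}
The \textbf{sum} $T+U$ joins the eastern ends of $T$ to the western ends of $U$, and $nT$ is the sum of $n$ copies of $T$. The \textbf{rotation} $T^*$ is obtained by turning $T$ through a right angle in the plane and reversing all orientations. Finally, we set $T\circ U=(T^*+U)^*$.
\end{definition}

All three operations preserve positivity. Rotation exchanges $N$ and $D$, and Lemma~\ref{lem:linear} gives
\begin{align}
N(T+U)&=N(T)D(U)+D(T)N(U), & D(T+U)&=D(T)D(U),\label{eq:sum}\\
N(T\circ U)&=N(T)D(U), & D(T\circ U)&=D(T)D(U)+N(T)N(U).\label{eq:circ}
\end{align}

\section{Monic tangles and their fractions}\label{sec:fractions}

In this section, we single out a class of positive tangles and give several ways to produce new members of the class from old ones.

\subsection{Elementary operations}

\begin{definition}
A positive tangle $T$ is \textbf{admissible} if its denominator closure is a knot, or equivalently, if $D(T)$ has constant term $1$. Its numerator closure then has two components, so that
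\[
N(T)=z\,p_T(w),\qquad D(T)=q_T(w)
\]
for some $p_T,q_T\in\ZZ[w]$. The \textbf{fraction} of $T$ is $a_T=p_T/q_T\in\QQ(w)$. An admissible tangle is \textbf{monic} if $q_T$ is monic and $\deg p_T<\deg q_T$. We denote the set of fractions of monic tangles by $\Fr$.
\end{definition}

The tangle $0$ is monic, with the convention that the zero polynomial has degree $-\infty$. The clasp is admissible with fraction $1$, but it is not monic. By \eqref{eq:sum} and \eqref{eq:circ}, if $T$ and $U$ are admissible, then so are $T+U$ and $T\circ U$, and
\begin{equation}\label{eq:pq}
a_{T+U}=a_T+a_U,\qquad q_{T+U}=q_Tq_U,\qquad p_{T\circ U}=p_Tq_U,\qquad q_{T\circ U}=q_Tq_U+wp_Tp_U.
\end{equation}

\begin{lemma}\label{lem:cap}
Let $T$ be an admissible tangle such that $p_T$ and $q_T$ are monic of the same degree. Then $T\circ\tau$ is monic, and its fraction is $1/(w+a_T^{-1})$.
\end{lemma}

\begin{proof}
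By \eqref{eq:pq}, we have $p_{T\circ\tau}=p_T$ and $q_{T\circ\tau}=q_T+wp_T$.
\end{proof}

\begin{lemma}\label{lem:elementary}
If $a,b\in\Fr$, then $\Fr$ contains
\[
a+b,\qquad \frac{a}{1+wab},\qquad\text{and}\qquad \frac{1+a}{1+w(1+a)}.
\]
In particular, $\Fr$ contains $e:=1/(1+w)$.
\end{lemma}

\begin{proof}
Let $T$ and $U$ be monic tangles with fractions $a$ and $b$. Then $T+U$ is monic. So is $T\circ U$, because $\deg(wp_Tp_U)<\deg(q_Tq_U)$. This gives the first two fractions. The third comes from Lemma~\ref{lem:cap} applied to $\tau+T$, and it equals $e$ when $a=0$.
\end{proof}

We will also need many fractions with a common denominator. Define the Fibonacci polynomials by $f_0=0$, $f_1=1$ and $f_{j+1}=zf_j+f_{j-1}$. Then $Q_k:=f_{2k+1}$ is a monic polynomial of degree $k$ in $w$, with constant term $1$.

\begin{lemma}\label{lem:fibonacci}
Let $k\geq1$, and let $r\in\ZZ[w]$ have degree less than $k$. Then $r/Q_k$ is an integer linear combination of elements of $\Fr$ of the form $p/Q_k$ with $p\in\ZZ[w]$.
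\end{lemma}

\begin{proof}
Set $P_1=0$ and $P_{j+1}=(\tau+P_j)^*$. By induction, $N(P_j)=f_{j-1}$ and $D(P_j)=f_j$. For $i,j\geq1$, the positive tangle $(\tau+P_i+P_j)^*$ therefore has
\[
N=f_if_j,\qquad D=f_{i+1}f_j+f_if_{j-1}=f_{i+j}.
\]
When $i+j=2k+1$, this tangle is monic with fraction $f_if_j/(zQ_k)$. Now use the standard identity
\[
f_{i+1}f_{2k-i}-f_if_{2k+1-i}=(-1)^if_{2k-2i}\qquad(0\leq i<k).
\]
It shows that the integer span of these fractions contains $f_{2l}/(zQ_k)$ for $1\leq l\leq k$. Since $f_{2l}/z$ is a monic polynomial of degree $l-1$ in $w$, the lemma follows.
\end{proof}

\begin{remark}
Addition and inversion preserve the open right half-plane. So for any tangle built from clasps by sums and rotations, the zeros of $N$ and $D$ are purely imaginary in $z$, and hence real in $w$. The constructions above therefore cannot suffice for Theorem~\ref{thm:A}.
\end{remark}

\subsection{Ladders}

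The next proposition supplies the missing operation. We write $\one$ for the all-ones column vector.

\begin{proposition}\label{prop:ladder}
Let $n\geq2$ be even, and let $a_1,\dots,a_n\in\Fr$. Let $B$ be the $n\times n$ tridiagonal matrix with entries
\[
B_{ii}=w+2+wa_i,\qquad B_{i,i+1}=B_{i+1,i}=1.
\]
Then $B$ is invertible over $\QQ(w)$, and
\[
\frac{1}{w+n+1-(w+4)\,\one^TB^{-1}\one}\in\Fr.
\]
\end{proposition}

We first construct the tangle. Put $m=n+1$, an odd number, and draw the closure of the positive $2$-braid $\sigma_1^{2m}$ around a circle. This diagram has an inner region and an outer region, each bounded by a Seifert circle. Between them lie $2m$ bigons, which we label by $\ZZ/2m\ZZ$ in the direction of the braid. For $1\leq i\leq n$, draw an arc across the inner region from the side of bigon $i$ to the side of bigon $-i$. These arcs can be chosen to be disjoint. Draw one more arc across the outer region, from the side of bigon $0$ to the side of bigon $m$. See Figure~\ref{fig:ladder}.

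The strands at the two ends of each arc run in opposite directions. A neighborhood of the arc is therefore a slot, and we regard its contents as the tangle $0$. We write $L[T_0,\dots,T_n]$ for the diagram obtained by inserting $T_0$ into the outer slot and $T_i$ into the $i$th inner slot.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, xscale=1.5,
  v/.style={circle, draw, inner sep=0pt, minimum size=6.5mm, font=\small}]
\node[v] (s) at (0,0) {$0$};
\node[v] (t) at (5,0) {$5$};
\foreach \i in {1,2,3,4}{
  \node[v] (u\i) at (\i,0.7) {$\i$};
  \node[v] (d\i) at (\i,-0.7) {$-\i$};
  \draw[dashed] (u\i) -- node[right]{$T_{\i}$} (d\i);
}
\foreach \a/\b in {s/u1,u1/u2,u2/u3,u3/u4,u4/t,t/d4,d4/d3,d3/d2,d2/d1,d1/s}
  \draw[->, thick] (\a) -- (\b);
\draw[dashed, rounded corners=12pt] (s) -- (0,1.5) -- node[above]{$T_0$} (5,1.5) -- (t);
\end{tikzpicture}
\caption{The construction for $n=4$. Vertices are bigons, solid arrows are crossings of the closed braid, and dashed lines are slots.}
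\label{fig:ladder}
\end{figure}

Let $\mathbf{e}_j$, for $j\in\ZZ/2m\ZZ$, be the standard basis vectors. Set $\mathbf{b}_0=\mathbf{e}_0-\mathbf{e}_m$, and set $\mathbf{b}_i=\mathbf{e}_i-\mathbf{e}_{-i}$ for $1\leq i\leq n$. Let $C$ be the matrix acting by
\[
(C\varphi)_j=z\varphi_j-x\varphi_{j+1}+y\varphi_{j-1}.
\]

\begin{lemma}\label{lem:determinant}
Suppose that $D(T_i)\neq0$ for all $i$, and let $g_i=N(T_i)/D(T_i)$. Then
\[
\nabla_{L[T_0,\dots,T_n]}=\prod_{i=0}^nD(T_i)\cdot\det\Big(C+\sum_{i=0}^ng_i\mathbf{b}_i\mathbf{b}_i^T\Big)^{(0)}.
\]
\end{lemma}

\begin{proof}
The left side is linear in each pair $(N(T_i),D(T_i))$ by Lemma~\ref{lem:linear}. So is the right side, because $\mathbf{b}_i\mathbf{b}_i^T$ has rank one. The pairs $(0,1)$ and $(z,1)$ form a basis over $\QQ(x)$, so we may assume that each $T_i$ is $0$ or $\tau$.

In this case the diagram is positive and special. Its Seifert circles bound the bigons inside the clasps and the pieces into which the clasps cut the inner and outer regions. The vertices of its digraph are the $2m$ original bigons. The crossings of the braid give the arrows $j\to j+1$, which together contribute $C$ to $xV-yV^T$. A clasp in slot $i$ gives two opposite arrows between the bigons at the ends of that slot, and these contribute $z\mathbf{b}_i\mathbf{b}_i^T$. The formula now follows from Proposition~\ref{prop:laplacian}.
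\end{proof}

\begin{definition}
Insert $T_1,\dots,T_n$ into the inner slots. The complement of the outer slot in the sphere is a disk, and it contains a tangle whose two closures are $L[0,T_1,\dots,T_n]$ and $L[\infty,T_1,\dots,T_n]$. Rotating it if necessary, we take the first of these to be the numerator closure. The resulting tangle is the \textbf{ladder} with rungs $T_1,\dots,T_n$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
As $w\to\infty$, each $a_i$ tends to $0$, so $B/w$ tends to the identity. Hence $B$ is invertible.

Choose monic tangles $T_i$ with fractions $a_i$, and let $\Lambda$ be the ladder with these rungs. It is a positive tangle. Put
\[
g_i=za_i,\qquad M=C+\sum_{i=1}^ng_i\mathbf{b}_i\mathbf{b}_i^T,\qquad q=q_{T_1}\cdots q_{T_n}.
\]
Deleting coordinate $0$ turns $\mathbf{b}_0$ into $-\mathbf{e}_m$. Comparing Lemma~\ref{lem:linear} for the outer slot with Lemma~\ref{lem:determinant}, we obtain
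\begin{equation}\label{eq:ND}
N(\Lambda)=q\det M^{(0)},\qquad D(\Lambda)=q\det M^{(0,m)}.
\end{equation}

We first check that Lemma~\ref{lem:cap} applies to $\Lambda$. At $x=1$, we have $z=0$, $g_i=0$ and $q=1$. There $M^{(0,m)}$ is the direct sum of two skew-symmetric tridiagonal matrices of even size $n$, with entries $\pm1$ next to the diagonal. Each has determinant $1$, so $\Lambda$ is admissible. As $x\to\infty$, both $M^{(0)}/z$ and $M^{(0,m)}/z$ tend to triangular matrices with unit diagonal. Thus $N(\Lambda)\sim qz^{2m-1}$ and $D(\Lambda)\sim qz^{2m-2}$, so $p_\Lambda$ and $q_\Lambda$ are monic of the same degree. Writing $R=D(\Lambda)/N(\Lambda)$, we have $a_\Lambda^{-1}=zR$, and Lemma~\ref{lem:cap} gives $1/(w+zR)\in\Fr$. It remains to show that
\begin{equation}\label{eq:R}
zR=m-(w+4)\,\one^TB^{-1}\one.
\end{equation}

Let $\varphi$ be the vector with $\varphi_0=0$ whose other coordinates solve $M^{(0)}\varphi=-\mathbf{e}_m$. By \eqref{eq:ND} and Cramer's rule, $\varphi_m=-R$. Every column of $M$ sums to zero, so
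\begin{equation}\label{eq:system}
M\varphi=\mathbf{e}_0-\mathbf{e}_m.
\end{equation}
For $0\leq i\leq m$, set $s_i=\varphi_i+\varphi_{-i}$ and $d_i=\varphi_i-\varphi_{-i}$. Then $d_0=d_m=0$ and $s_0-s_m=2R$.

For $0\leq i<m$, add the rows $-i,\dots,i$ of \eqref{eq:system}. The terms coming from the rungs cancel. The other terms telescope, since $(C\varphi)_j=(x\varphi_j+y\varphi_{j-1})-(x\varphi_{j+1}+y\varphi_j)$. We are left with
\[
(x\varphi_{-i}+y\varphi_{-i-1})-(x\varphi_{i+1}+y\varphi_i)=1.
\]
Substituting $x=(c+z)/2$ and $y=(c-z)/2$, this becomes
\begin{equation}\label{eq:flux}
z(s_i-s_{i+1})=2+c(d_i+d_{i+1}).
\end{equation}
For $1\leq i\leq n$, subtracting row $-i$ of \eqref{eq:system} from row $i$ gives
\[
(z+2g_i)d_i+\frac c2(s_{i-1}-s_{i+1})-\frac z2(d_{i-1}+d_{i+1})=0.
\]
Multiply this by $z/2$, and eliminate $s_{i-1}-s_{i+1}$ using \eqref{eq:flux}. Since $c^2-z^2=4$ and $zg_i=wa_i$, the result is
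\[
d_{i-1}+(w+2+wa_i)d_i+d_{i+1}=-c.
\]
That is, $(d_1,\dots,d_n)^T=-cB^{-1}\one$. Finally, summing \eqref{eq:flux} over $0\leq i<m$ yields
\[
2zR=2m+2c\sum_{i=1}^nd_i=2m-2c^2\,\one^TB^{-1}\one,
\]
which is \eqref{eq:R}.
\end{proof}

\begin{remark}
For $n=2$ and trivial rungs, \eqref{eq:R} gives $zR=(w+1)/(w+3)$. This agrees with $R=f_3^2/f_6$, as the two closures are the granny knot and the $(2,6)$ torus link.

The linear system \eqref{eq:system} is a discrete version of a familiar model for the quantum Hall effect, in which two oppositely directed channels are coupled by backscattering (cf.\ \cite{But}). As in that model, many weak rungs produce a resistance $R$ roughly proportional to their total \emph{conductance} $\sum g_i$. The constant of proportionality is $1/c^2$, and its dependence on $t$ is what we use in Lemma~\ref{lem:multiply}.
\end{remark}

\section{Values of fractions in number fields}\label{sec:group}

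In this section, we fix an irreducible polynomial $F\in\QQ[w]$ of degree at least $2$ that has no positive real root.

\begin{definition}
A rational function in $\QQ(w)$ is \textbf{regular} if it has no pole at a root of $F$. It then has a \textbf{value} in the field $\QQ[w]/(F)$. We denote the set of values of the regular elements of $\Fr$ by $S_F$.
\end{definition}

The set $S_F$ contains $0$, and it is closed under addition by Lemma~\ref{lem:elementary}. Our goal is to show that it is also closed under subtraction.

\begin{theorem}\label{thm:group}
The set $S_F$ is an additive subgroup of $\QQ[w]/(F)$.
\end{theorem}

\subsection{The closure of $S_F$}

Let $A=\RR[w]/(F)$. Evaluation at the roots of $F$ identifies $A$ with a product of copies of $\RR$ and $\CC$, and an element of $A$ is a unit exactly when it vanishes at no root. Since $F$ has no rational root, the elements $w$, $w+1$ and $w+4$ are units. Let $X$ be the closure of $S_F$ in $A$. It contains the unit $e=1/(1+w)$.

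The units of $A$ form an open set, on which inversion is continuous. Also, a regular function whose value is a unit has a regular inverse. Consequently, \emph{the operations of Lemma~\ref{lem:elementary} and Proposition~\ref{prop:ladder} may be applied to elements of $X$, and they yield elements of $X$, provided that the displayed denominators and $\det B$ are units of $A$.} We use this throughout the subsection.

\begin{lemma}\label{lem:cone}
The set $X$ is a closed convex cone containing $1/w$. If $b\in X$ is a unit, then $1/(wb)\in X$. Moreover, the units in $X$ are dense in $X$.
\end{lemma}

\begin{proof}
The set $X$ is closed under addition, so $ke\in X$ for every positive integer $k$. Let $b\in X$ be a unit. For large $k$, Lemma~\ref{lem:elementary} shows that $X$ contains
\[
\frac{1+ke}{1+w(1+ke)}\qquad\text{and}\qquad\frac{ke}{1+kweb}.
\]
Letting $k\to\infty$, we find that $X$ contains $1/w$ and $\iota(b):=1/(wb)$. It therefore contains $\iota(k\,\iota(b))=b/k$ for every $k$. By addition and closure, it contains every nonnegative real multiple of $b$.

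Now let $b\in X$ be arbitrary. For all small $\varepsilon>0$, the element $b+\varepsilon e$ is a unit and lies in $X$. So the units are dense in $X$. Taking limits, we see that $X$ is closed under multiplication by nonnegative reals.
\end{proof}

\begin{lemma}\label{lem:multiply}
We have $(w+4)X\subseteq X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, it suffices to show that $(w+4)b\in X$ for every unit $b\in X$. For $\varepsilon>0$, put $\gamma=\varepsilon/b$. By the same lemma, $X$ contains $\gamma/w$ and $(\gamma+1)/w$. For even $n\geq2$, we apply Proposition~\ref{prop:ladder} to
\[
a_1=a_n=\frac{\gamma+1}{w},\qquad a_2=\dots=a_{n-1}=\frac{\gamma}{w}.
\]
The determinant of $B$ is a polynomial in $\varepsilon$ whose leading coefficient $b^{-n}$ is a unit. So for each $n$, it is a unit for all but finitely many $\varepsilon$. Fix $\varepsilon$ outside the countable union of these exceptional sets.

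The first and last rungs were chosen so that all rows of $B$ have the same sum:
\[
B\one=(w+4+\gamma)\one.
\]
Hence $w+4+\gamma$ is a unit, and $\one^TB^{-1}\one=n/(w+4+\gamma)$. The denominator in Proposition~\ref{prop:ladder} is therefore
\[
h_n=w+1+\frac{n\gamma}{w+4+\gamma}.
\]
This is a unit for large $n$, so $n/h_n\in X$. Letting $n\to\infty$ gives
\[
\frac{w+4+\gamma}{\gamma}=\frac{(w+4)b}{\varepsilon}+1\in X.
\]
Now multiply by $\varepsilon$, and let $\varepsilon\to0$ through allowed values.
\end{proof}

So far we have not used the assumption that $F$ has no positive root. It enters through a Perron--Frobenius argument.

\begin{proposition}\label{prop:everything}
We have $X=A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:multiply}, the cone $X$ contains $(w+4)^je$ for all $j\geq0$. These elements span $A$, so $X$ has an interior point $u$. Suppose that $X\neq A$. Then there are nonzero linear functionals on $A$ that are nonnegative on $X$, and each of them is positive at $u$. Those with value $1$ at $u$ form a nonempty compact convex set $\Omega$.

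For $\ell\in\Omega$, the functional $a\mapsto\ell((w+4)a)$ is nonnegative on $X$ by Lemma~\ref{lem:multiply}, and it is nonzero because $w+4$ is a unit. Rescaling it defines a continuous map $\Omega\to\Omega$. By Brouwer's fixed point theorem, there are $\ell\in\Omega$ and $\omega\in\RR$ such that
\[
\ell(wa)=\omega\,\ell(a)\qquad\text{for all }a\in A.
\]
It follows that $\ell(P)=P(\omega)\ell(1)$ for every $P\in\RR[w]$. In particular, $\ell(1)\neq0$ and $F(\omega)=0$, so $\omega<0$. On the other hand, both $e$ and $1/(we)$ lie in $X$ by Lemma~\ref{lem:cone}. Therefore
\[
0\leq\ell(e)\,\ell\Big(\frac1{we}\Big)=\frac{\ell(1)^2}{\omega}<0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $s\in S_F$ be nonzero. We must show that $-s\in S_F$. There is a real basis of $A$ in which all coordinates of $-s$ are positive, and this property persists under small perturbations of the basis. By Proposition~\ref{prop:everything}, we may therefore choose such a basis $s_1,\dots,s_d$ inside $S_F$. It is then a $\QQ$-basis of $\QQ[w]/(F)$, so the coordinates of $-s$ are rational. Clearing denominators gives positive integers $k,k_1,\dots,k_d$ with $-ks=\sum_ik_is_i$. Hence
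\[
-s=(k-1)s+\sum_{i=1}^dk_is_i\in S_F.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:vanishing}
There is a nonzero $a\in\Fr$ that vanishes at the roots of $F$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:group}, some regular $b\in\Fr$ has the same value as $-e$. Take $a=e+b$. By Theorem~\ref{thm:cromwell}, we have $a\geq e>0$ for $w>0$, so $a$ is not the zero function.
\end{proof}

\section{Divisors of Alexander polynomials}\label{sec:divisors}

In this section, we prove Theorem~\ref{thm:A}. We first establish a version for the Conway polynomial, which also controls the leading coefficient.

\begin{theorem}\label{thm:conway}
Let $F\in\ZZ[w]$ satisfy $F(0)=1$ and have no positive real root. Then there are a positive knot $K$ and a monic polynomial $G\in\ZZ[w]$ such that
\[
\nabla_K(z)=F(z^2)\,G(z^2).
\]
\end{theorem}

The knots we use are connected sums of the following ones.

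\begin{definition}
For a monic tangle $T$ and an integer $\lambda\geq1$, let $K(\lambda,T)$ be the denominator closure of $\tau\circ(\lambda\tau+T)$.
\end{definition}

By \eqref{eq:pq}, this is a positive knot, with
\begin{equation}\label{eq:knot}
\nabla_{K(\lambda,T)}=q_T+w(\lambda q_T+p_T)=q_T\cdot\big(1+w(\lambda+a_T)\big).
\end{equation}
Since $T$ is monic, the leading coefficient of this polynomial is $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:conway}]
We can write $F$ as a product of irreducible polynomials in $\ZZ[w]$, each with constant term $1$. A connected sum of positive knots is positive, so we may assume that $F$ is irreducible. Let $k+1$ be its degree and $\lambda$ its leading coefficient. Since $F$ is positive on $[0,\infty)$, we have $\lambda\geq1$. If $k=0$, then $F=1+\lambda w$, and we take $K=K(\lambda,0)$.

Suppose that $k\geq1$. The polynomials $F$ and $Q_k$ both have constant term $1$, and $Q_k$ is monic of degree $k$. Thus
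\[
F=Q_k+w(\lambda Q_k+r)
\]
for some $r\in\ZZ[w]$ of degree less than $k$. Every fraction with denominator $Q_k$ is regular, because $F$ is irreducible of larger degree. By Lemma~\ref{lem:fibonacci} and Theorem~\ref{thm:group}, the value of $r/Q_k$ lies in $S_F$. In other words, there is a monic tangle $T$ whose fraction is regular and agrees with $r/Q_k$ at every root $\omega$ of $F$. At such a root,
\[
1+\omega\big(\lambda+a_T(\omega)\big)=\frac{F(\omega)}{Q_k(\omega)}=0.
\]
Let $K=K(\lambda,T)$. By \eqref{eq:knot}, the polynomial $F$ divides $\nabla_K$ in $\QQ[w]$, and hence in $\ZZ[w]$ by Gauss's lemma. Both have leading coefficient $\lambda$, so the quotient is monic.
\end{proof}

\begin{theorem}\label{thm:divisors}
Let $f\in\ZZ[t]$ with $f(0)\neq0$. Then $f$ divides $\Delta_K$ in $\ZZ[t^{\pm1}]$ for some positive knot $K$ if and only if $f(1)=\pm1$ and $f$ has no positive real root. Such a knot can be chosen to be fibered if and only if, in addition, the leading and constant coefficients of $f$ are $\pm1$.
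\end{theorem}

\begin{proof}
If $K$ is a positive knot, then $\Delta_K(1)=1$, and $\Delta_K(t)\geq1$ for all $t>0$ by Theorem~\ref{thm:cromwell}. If $K$ is also fibered, then both extreme coefficients of $\Delta_K$ are $1$. So the conditions are necessary.

Conversely, suppose that $f(1)=\pm1$ and that $f$ has no positive root. Define $F\in\ZZ[w]$ by
\[
F(t-2+t^{-1})=f(t)f(t^{-1}).
\]
Then $F(0)=1$. Every $w>0$ equals $t-2+t^{-1}$ for some $t>0$, so $F$ has no positive root. Theorem~\ref{thm:conway} now gives a positive knot $K$ such that $f$ divides $\Delta_K$. The leading coefficient of $\nabla_K$ equals that of $F$, which is the product of the leading and constant coefficients of $f$. If these are $\pm1$, then $\nabla_K$ is monic, and $K$ is fibered by Theorem~\ref{thm:cromwell}.
\end{proof}

\section{Applications to zeros and concordance}\label{sec:applications}

In this section, we describe the zeros of the Alexander polynomials of positive knots and links, and we show that they are dense. We then turn to Boninger's conjecture.

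\subsection{The set of zeros}

\begin{corollary}\label{cor:zeros}
Let $\alpha\in\CC\setminus\{0,1\}$.
\begin{enumerate}
\item The number $\alpha$ is a zero of $\Delta_L$ for some positive link $L$ with $\Delta_L\neq0$ if and only if $\alpha$ is algebraic and has no positive real Galois conjugate.
\item We can take $L$ to be a knot if and only if, in addition, $1/(1-\alpha)$ is an algebraic integer.
\item We can take $L$ to be a fibered knot if and only if, in addition, $\alpha$ and $1-\alpha$ are algebraic units.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition in (1) is necessary by Theorem~\ref{thm:cromwell}. Suppose that it holds. Then $\omega=\alpha-2+\alpha^{-1}$ is nonzero and has no positive real conjugate. If $\omega=-j/k$ for positive integers $j$ and $k$, we use the numerator closure of $j\tau^*+k\tau$, whose Conway polynomial is $z^{j-1}(j+kw)$. If $\omega\notin\QQ$, we apply Corollary~\ref{cor:vanishing} to its minimal polynomial, and we use the numerator closure of the resulting tangle.

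For (2) and (3), let $f\in\ZZ[t]$ be the primitive irreducible polynomial vanishing at $\alpha$. Then $f(1)=\pm1$ exactly when $1/(1-\alpha)$ is an algebraic integer. Both extreme coefficients of $f$ are $\pm1$ exactly when $\alpha$ is a unit. Now apply Theorem~\ref{thm:divisors}.
\end{proof}

\begin{theorem}\label{thm:dense}
The zeros of the Alexander polynomials of positive fibered knots are dense in $\CC$.
\end{theorem}

\begin{proof}
The map $t\mapsto t-2+t^{-1}$ is open on $\CC\setminus\{0\}$, so it suffices to prove density in the variable $w$. Let $\omega$ be a nonreal element of $\QQ(\sqrt{-1})$; such points are dense in $\CC$. Apply Corollary~\ref{cor:vanishing} to the minimal polynomial of $\omega$. We obtain a monic tangle $T$ whose fraction $a$ is nonzero and vanishes at $\omega$.

For $k\geq1$, the positive knot $K(1,kT)$ has monic Conway polynomial, so it is fibered. By \eqref{eq:knot}, this polynomial is
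\[
k\,q_T^k\cdot\Big(wa(w)+\frac{1+w}{k}\Big).
\]
Near $\omega$, the last factor is holomorphic, and it converges uniformly to $wa(w)$ as $k\to\infty$. The limit has an isolated zero at $\omega$. By Hurwitz's theorem, the Conway polynomials of the knots $K(1,kT)$ have zeros converging to $\omega$.
\end{proof}

\begin{remark}
Stoimenow \cite{Sto} conjectured that the coefficients of $\nabla_K$, as a polynomial in $w$, are log-concave when $K$ is positive; see \cite[Conjecture 1.4]{CFHKT}. For positive alternating knots this holds because all roots in $w$ are real. We do not decide the conjecture here. However, Theorem~\ref{thm:dense} shows that it cannot be proved by confining the roots to a sector. Nor can it be proved factor by factor, since by Theorem~\ref{thm:conway} the polynomial $1+z^4$ divides the Conway polynomial of a positive fibered knot.
\end{remark}

\subsection{Positive knots that are not $\QQ$-anisotropic}

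Let $Y$ be the infinite cyclic cover of the exterior of a knot $K$, and let $H=H^1(Y,\partial Y;\QQ)$. This is a finite-dimensional vector space. A generator $t$ of the deck group acts on it, and its characteristic polynomial is $\Delta_K$ up to a unit of $\QQ[t^{\pm1}]$. The cup product gives a nondegenerate skew-symmetric form $\langle\,,\rangle$ on $H$ that is invariant under $t$ \cite{MilnorCyclic}.

\begin{definition}[\cite{Gor}]\label{def:aniso}
The knot $K$ is \textbf{$\QQ$-anisotropic} if $H$ has no nonzero $t$-invariant subspace on which $\langle\,,\rangle$ vanishes identically.
\end{definition}

We recall a standard obstruction.

\begin{lemma}\label{lem:isotropic}
Suppose that $\Delta_K$ has an irreducible factor $h(t)$ in $\QQ[t^{\pm1}]$ that is coprime to $h(t^{-1})$. Then $K$ is not $\QQ$-anisotropic.
\end{lemma}

\begin{proof}
The kernel $W$ of $h(t)$ on $H$ is nonzero and $t$-invariant, and $h(t^{-1})$ acts invertibly on it. Given $u,v\in W$, write $v=h(t^{-1})v'$. Then $\langle u,v\rangle=\langle h(t)u,v'\rangle=0$.
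\end{proof}

\begin{theorem}\label{thm:isotropic}
There are infinitely many prime positive fibered knots that are not $\QQ$-anisotropic.
\end{theorem}

\begin{proof}
Let $f(t)=t^3-t+1$. This polynomial is irreducible, is positive for $t\geq0$, and satisfies $f(0)=f(1)=1$. It is coprime to $t^3f(t^{-1})=t^3-t^2+1$. In particular, it has no root on the unit circle.

For $k\geq1$, let $h_k$ be an irreducible factor of $f(t^k)$. Then $h_k(t)$ is coprime to $h_k(t^{-1})$. By Theorem~\ref{thm:divisors}, the polynomial $f(t^k)$ divides the Alexander polynomial of a positive fibered knot. So $h_k$ divides the Alexander polynomial of one of its prime summands, say $K_k$. This summand is positive by Theorem~\ref{thm:ozawa}. Its Conway polynomial is monic, so it is fibered by Theorem~\ref{thm:cromwell}. By Lemma~\ref{lem:isotropic}, it is not $\QQ$-anisotropic.

Finally, the absolute values of the roots of $h_k$ differ from $1$ and tend to $1$ as $k\to\infty$. The polynomials $\Delta_{K_k}$ therefore have infinitely many zeros in total, so infinitely many of the knots $K_k$ are distinct.
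\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, \emph{Sur les valeurs propres de la transformation de Coxeter}, Invent. Math. \textbf{33} (1976), 61--67.

\bibitem{BDL} S.~Baader, P.~Dehornoy, and L.~Liechti, \emph{Signature and concordance of positive knots}, Bull. Lond. Math. Soc. \textbf{50} (2018), 166--173.

\bibitem{BGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, and D.~\v{S}tefankovi\v{c}, \emph{Inapproximability of the independent set polynomial in the complex plane}, SIAM J. Comput. \textbf{49} (2020).

\bibitem{BW} J.~S. Birman and R.~F. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology \textbf{22} (1983), 47--82.

\bibitem{Bon} J.~Boninger, \emph{Positive knots and ribbon concordance}, Pacific J. Math. (2025).

\bibitem{But} M.~B\"uttiker, \emph{Absence of backscattering in the quantum Hall effect in multiprobe conductors}, Phys. Rev. B \textbf{38} (1988), 9375--9389.

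\bibitem{CFHKT} D.~Cimasoni, L.~Ferretti, M.~Harper, B.-M. Kohli, and G.~Tahar, \emph{On the Fox, Stoimenow and Hirasawa--Murasugi conjectures}, arXiv:2612.39215 (2026).

\bibitem{Con} J.~H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, Computational Problems in Abstract Algebra, Pergamon, 1970, pp.~329--358.

\bibitem{Cro} P.~R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989), 535--552.

\bibitem{Deh} P.~Dehornoy, \emph{On the zeroes of the Alexander polynomial of a Lorenz knot}, Ann. Inst. Fourier \textbf{65} (2015), 509--548.

\bibitem{DT} N.~M. Dunfield and G.~Tiozzo, \emph{Roots of Alexander polynomials of random positive $3$-braids}, preprint (2024).

\bibitem{Gil} P.~M. Gilmer, \emph{Ribbon concordance and a partial order on $S$-equivalence classes}, Topology Appl. \textbf{18} (1984), 313--324.

\bibitem{Gor} C.~McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

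\bibitem{MilnorCyclic} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, pp.~115--133.

\bibitem{Milnor} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud., vol.~61, Princeton University Press, 1968.

\bibitem{MS} K.~Murasugi and A.~Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. \textbf{31} (2003), 440--462.

\bibitem{Ozawa} M.~Ozawa, \emph{Closed incompressible surfaces in the complements of positive knots}, Comment. Math. Helv. \textbf{77} (2002), 235--243.

\bibitem{Salez} J.~Salez, \emph{Every totally real algebraic integer is a tree eigenvalue}, J. Combin. Theory Ser. B \textbf{111} (2015), 249--256.

\bibitem{Seifert} H.~Seifert, \emph{\"Uber das Geschlecht von Knoten}, Math. Ann. \textbf{110} (1935), 571--592.

\bibitem{Sokal} A.~D. Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. \textbf{13} (2004), 221--261.

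\bibitem{Sto} A.~Stoimenow, \emph{Newton-like polynomials of links}, Enseign. Math. (2) \textbf{51} (2005), 211--230.

\end{thebibliography}

\end{document}
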